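\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bn}{\omega^\omega}
\newcommand{\str}{\omega^{<\omega}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Equivalence of Cohen generics is hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two generic filters over a countable transitive model $M$ are equivalent
if they produce the same extension. This relation is hyperfinite for
Cohen forcing, which answers a question of Smythe. It is also hyperfinite
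for the Laver and dominating forcings, and for every forcing that leaves
the reals of $M$ non-meager.
\end{abstract}

\section{Introduction}

A generic extension does not determine the generic object that produced
it. If $a$ is a Cohen real over a model $M$, then $M[a]=M[b]$ whenever $b$
is a finite modification of $a$, a translate of $a$ by a real of $M$, or
the image of $a$ under any automorphism of the Cohen algebra in $M$.
Smythe~\cite{sm} proposed to measure this ambiguity by means of descriptive
set theory. Let $M$ be a countable transitive model of $\ZFC$ and let
$\PP\in M$ be a forcing notion. The $M$-generic filters form a Borel set
$\Gen(\PP)\subseteq 2^{\PP}$, and the \emph{equivalence of generics}
\[
x\equiv y\quad\Longleftrightarrow\quad M[x]=M[y]
\]
is a Borel equivalence relation on it with countable classes. Such a
relation is \emph{hyperfinite} if it is the union of an increasing sequence
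of Borel equivalence relations with finite classes. Equivalently, it is
generated by one Borel bijection; equivalently, it is Borel reducible to
eventual equality $E_0$ on $2^\omega$; see~\cite{djk}.

For random forcing, Smythe showed that $\equiv$ is not amenable, hence not
hyperfinite. For Cohen forcing he showed that it is an increasing union of
hyperfinite relations, and asked whether it is itself hyperfinite. This is
a natural instance of the union problem of Dougherty, Jackson and
Kechris~\cite{djk}. Calderoni and Sinapova~\cite{cs} characterized the
forcing notions for which $\equiv$ is smooth, proved hyperfiniteness for
Prikry forcing, and obtained partial results on the Cohen question. We know
of no earlier solution. Our results are as follows.

\begin{theorem}\label{t1}
Let $M$ be a countable transitive model of\/ $\ZFC$. The equivalence of
generics over $M$ is hyperfinite for each of the following forcing notions
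of $M$:
\begin{enumerate}
\item[\rm(I)] Cohen forcing;
\item[\rm(II)] Sacks, Silver, and Miller forcing;
\item[\rm(III)] Laver forcing;
\item[\rm(IV)] dominating (Hechler) forcing.
\end{enumerate}
In case {\rm(I)} it is Borel isomorphic to tail equivalence on $2^\omega$,
whatever the model $M$.
\end{theorem}

A real $f\in\bn$ is \emph{eventually different} over $M$ if it agrees with
each $g\in M\cap\bn$ at only finitely many places. An extension of $M$
contains no such real iff the reals of $M$ are non-meager in it
\cite[Section 2.4]{bj}.

\begin{theorem}\label{t2}
Let $M$ be as above and let $\PP\in M$ be any forcing notion. Then $\equiv$
is hyperfinite on the set of all $x\in\Gen(\PP)$ such that $M[x]$ contains
no eventually different real over $M$.
\end{theorem}

Theorem~\ref{t2} applies to adding any number of Cohen reals, and to every
forcing that adds no reals, so it contains the Prikry theorem of~\cite{cs}.
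Its hypothesis cannot be dropped, in view of random forcing. It is not
necessary either, in view of (III) and (IV).

Every countable Borel equivalence relation is hyperfinite on a comeager set
\cite{sww,hk}, but this does not give (I). The set discarded there depends
on an enumeration of $M$ and may contain $M$-generic reals, whereas
Theorem~\ref{t1} allows no exceptions.

Our proof of Lemma~\ref{coh} uses a device of Kanovei and Lyubetsky~\cite{kl}. To
study definable sets in a Cohen extension $M[a]$, they pick a real $c$
which lies in the ground model but is generic over a smaller model
containing the relevant names. Such a $c$ is generic for the problem at
hand, since it is mutually generic with $a$ over the smaller model. It also
does not depend on which generator of $M[a]$ is used. In~\cite{kl} the real
$c$ translates $a$ to a second generic $b$ with $M[a]=M[b]$. We use $c$ to
place markers on a locally finite graph of generics. The markers yield a
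two-colouring of the graph with finite monochromatic components, and the
colouring of each class belongs to the corresponding extension. Hence the
colouring can be built into the next graph, and the step can be repeated.
An enumeration of $M$ only schedules the steps. Each generic receives one
of the two colours infinitely often, so no genericity with respect to the
schedule is needed.

Colourings of this kind were found on comeager sets by Conley and
Miller~\cite{cm}. They underlie the asymptotic separation index of Conley,
Jackson, Marks, Seward and Tucker-Drob~\cite{cjmst}. Our
Lemma~\ref{split} follows the pattern of those constructions, and
Lemma~\ref{towers} adapts the passage from finite Borel asymptotic
dimension to hyperfiniteness in~\cite{cjmst}.

Sections~\ref{s2} and~\ref{s3} reduce hyperfiniteness to a property of a
single real in a single extension. The Cohen case follows in
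Section~\ref{s4}, and Theorem~\ref{t2} in Section~\ref{s5}. In
Sections~\ref{s6} and~\ref{s7} the role of $c$ passes to a sequence of
trees in the ground model.

\section{Internal graphs}\label{s2}

Fix $M$ and $\PP\in M$; stronger conditions are smaller. Let
$X\subseteq\Gen(\PP)$ be a Borel set closed under $\equiv$, and let $[x]$
denote the $\equiv$-class of $x$.

Each set $\tau\subseteq\PP\times\PP$ in $M$ gives a Borel map
\[
x\mapsto\tau[x]=\{q:\exists p\in x\ \ang{p,q}\in\tau\},
\]
and every subset of $\PP$ in $M[x]$ has the form $\tau[x]$. Thus $[x]$
consists of the $M$-generic filters $y\in M[x]$ such that $x=\tau[y]$ for
some such $\tau$. The sets $\tau$, and likewise the dense subsets of $\PP$
in $M$, form a set in $M$. Therefore $[x]\in M[x]$.

\begin{definition}
A subset of $X$, a subrelation of $\equiv$ on $X$, or a map $X\to\bn$ is
\emph{internal} if it is Borel and, for every $x\in X$, its restriction to
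$[x]$ belongs to $M[x]$.
\end{definition}

We often define a new object from finitely many internal ones and
parameters in $M$, using quantifiers only over $[x]$, over finite sequences
from $[x]$, and over sets in $M$. The result is again internal. It is Borel
because $M$ is countable and $[x]$ is covered by the values of countably
many Borel maps. Its restriction to $[x]$ belongs to $M[x]$ by Separation.

A \emph{graph} will mean a reflexive symmetric subrelation $H$ of $\equiv$
on $X$ in which every point has finitely many neighbours. Its path distance
is denoted by $d$, with $d=\infty$ between different components. All balls
of finite radius are finite. A set $U\subseteq X$ \emph{splits} $H$ if the
restrictions of $H$ to $U$ and to $X\setminus U$ have only finite
components.

\begin{lemma}\label{towers}
If every internal graph is split by an internal set, then $\equiv$ is
hyperfinite on $X$.
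\end{lemma}

\begin{proof}
Outside $M$, enumerate the sets $\tau$ above as $\tau_0,\tau_1,\dots$\,.
For $x,y\in X$ put
\[
x\mathrel{G_n}y\quad\Longleftrightarrow\quad
x=y\ \text{ or }\ \exists i,j\le n\,(y=\tau_i[x]\wedge x=\tau_j[y]).
\]
The $G_n$ are internal graphs, they increase, and their union is $\equiv$.

We construct two increasing sequences $\ang{F^0_n}_{n<\omega}$ and
$\ang{F^1_n}_{n<\omega}$ of internal equivalence relations with finite
classes. Both begin with equality. At step $n$, let $d$ be the distance in
the internal graph $G_n\cup F^0_n\cup F^1_n$. The relation $d(x,y)\le4$ is
an internal graph $H$ as well. Choose a partition $X=U^0_n\cup U^1_n$ into
internal sets which split $H$.

Let $i<2$. For each component $K$ of $H\res U^i_n$, let $K^*$ be the union
of all $F^i_n$-classes that meet $\{y:d(y,K)\le1\}$. The set $K^*$ is
finite and lies within distance $2$ of $K$. Distinct components are more
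than $4$ apart, so the sets $K^*$ are pairwise disjoint. Let the classes of
$F^i_{n+1}$ be the sets $K^*$ together with the $F^i_n$-classes disjoint
from all of them. Then $F^i_{n+1}\supseteq F^i_n$ is internal, its classes
are finite, and
\begin{equation}\label{e1}
x\in U^i_n\ \text{ and }\ x\mathrel{G_n}y
\quad\Longrightarrow\quad x\mathrel{F^i_{n+1}}y .
\end{equation}

Put $F^i=\bigcup_nF^i_n$. For each $x\in X$ there is $i<2$ such that
$x\in U^i_n$ for infinitely many $n$. By \eqref{e1}, the $F^i$-class of $x$
is then the whole of $[x]$. Let $X_0$ be the set of all $x$ for which $[x]$
is a single $F^0$-class. It is Borel and closed under $\equiv$, and each
$\equiv$-class outside $X_0$ is a single $F^1$-class. Hence the relations
\[
(F^0_n\res X_0)\cup(F^1_n\res(X\setminus X_0)),\qquad n<\omega,
\]
witness hyperfiniteness.
\end{proof}

\section{Isolable reals}\label{s3}

We now give a condition under which the required splittings exist. A
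\emph{tree} is a subset of $\str$ closed under initial segments, and $[T]$
is the set of infinite branches of a tree $T$.

\begin{definition}
A tree $T$ \emph{isolates} a real $a\in\bn$ from a finite set
$Z\subseteq\bn$ if there is $m$ such that $a\res m\in T$ and
$z\res m\notin T$ for all $z\in Z$.

A real $a\in M[x]$ is \emph{isolable in $M[x]$} if for every sequence
$\ang{Z_k}_{k<\omega}\in M[x]$ of finite subsets of $\bn\setminus\{a\}$
there is a sequence of trees $\ang{T_k}_{k<\omega}\in M$ such that $T_k$
isolates $a$ from $Z_k$ for infinitely many $k$.
\end{definition}

\begin{lemma}\label{split}
Let $H$ be an internal graph. Suppose that $y\mapsto\hat y$ is an internal
map $X\to\bn$ which is injective on each component of $H$, and that
$\hat y$ is isolable in $M[y]$ for every $y\in X$. Then $H$ is split by an
internal set.
\end{lemma}

\begin{proof}
Put $w_k=10^{k+1}$ and
\[
Z_k(y)=\{\hat z:0<d(y,z)\le7w_k\}.
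\]
These sets are finite, they do not contain $\hat y$, and the sequence
$\ang{Z_k(y)}_{k<\omega}$ belongs to $M[y]$.

\emph{Markers.} Call a sequence of trees $\ang{T_k}_{k<\omega}\in M$
\emph{good} for a component $K$ of $H$ if there is $y\in K$ such that $T_k$
isolates $\hat y$ from $Z_k(y)$ for infinitely many $k$. Every component
has a good sequence, by isolability. Fix in $M$ a well-ordering of all
sequences of trees in $M$, and let $\ang{T^K_k}_{k<\omega}$ be the least
sequence good for $K$. Define
\[
A_k=\{y\in X: T^K_k\text{ isolates }\hat y\text{ from }Z_k(y),
\text{ where $K$ is the component of }y\}.
\]
These sets have two properties.
\begin{enumerate}
\item[(a)] Every component has a point which belongs to infinitely many
sets $A_k$.
\item[(b)] Distinct points of $A_k$ are more than $7w_k$ apart.
\end{enumerate}
Property (a) is goodness. For (b), suppose that $y,z\in A_k$ and
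$0<d(y,z)\le7w_k$. Let $m$ and $m'$ witness the isolation of $\hat y$ and
of $\hat z$, with $m\le m'$, say. Then $\hat z\res m'\in T^K_k$, hence
$\hat z\res m\in T^K_k$. This contradicts $\hat z\in Z_k(y)$.

\emph{Colouring.} Let $B_k=\{y:d(y,A_k)<3w_k\}$ and
$W_k=\bigcup_{j<k}B_j$. By (a), each point $y$ lies in some $B_k$. Take the
least such $k$ and give $y$ the colour
\[
\lfloor d(y,A_k)/w_k\rfloor \bmod 2 .
\]
The set $U$ of points of colour $1$ is defined from $H$, the map
$y\mapsto\hat y$, and parameters in $M$, in the way described in
Section~\ref{s2}. So $U$ is internal. To see that it splits $H$, we first
prove by induction on $k$:
\begin{enumerate}
\item[(c)] The ends of any path contained in $W_k$ are at most $w_k-2$
apart.
\end{enumerate}
For $k=0$ there is no such path. Consider a path in
$W_{k+1}=W_k\cup B_k$; we may assume that it meets $B_k$. By (b), each
point of $B_k$ is at distance less than $3w_k$ from exactly one point of
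$A_k$, which we call its centre. Between two successive visits to $B_k$ the
path stays in $W_k$. So these visits are at most $w_k$ apart, and by (b)
they have the same centre. Thus all visits have one centre. The parts of
the path before the first visit and after the last one lie in $W_k$, so
both ends are within $4w_k$ of that centre. Since $8w_k\le w_{k+1}-2$, this
proves (c).

Now let $y\in X$. By (a), there are $k$ and $v\in A_k$ with $d(y,v)<w_k$.
Consider a path that starts at $y$ and reaches distance $3w_k$ from $v$.
For each $i=1,2$ it has a segment along which the distance from $v$ goes
from $iw_k$ to $(i+1)w_k-1$ and stays between these two values. The ends of
this segment are at least $w_k-1$ apart, so by (c) it contains a point
$z\notin W_k$. We have $z\in B_k$, and $d(z,A_k)=d(z,v)$ by (b). Hence $z$
has colour $i\bmod2$. The path therefore contains both colours. It follows
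that the monochromatic component of $y$ lies in the finite ball of radius
$3w_k$ around $v$.
\end{proof}

In all cases of Theorem~\ref{t1} there is a name $\dot a$ for a
\emph{generic real}, that is, a real for which the map $x\mapsto\dot a[x]$
is injective on $\Gen(\PP)$. This map is internal. Lemmas~\ref{towers}
and~\ref{split} give the following criterion.

\begin{corollary}\label{crit}
If $\dot a$ names a generic real and $\dot a[x]$ is isolable in $M[x]$ for
every $x\in\Gen(\PP)$, then $\equiv$ is hyperfinite on $\Gen(\PP)$.\qed
\end{corollary}

\section{Cohen-generic case}\label{s4}

Two short lemmas verify the criterion for Cohen forcing.

\begin{lemma}\label{ed}
If $M[x]$ contains no eventually different real over $M$, then every real
$a\in M[x]$ is isolable in $M[x]$.
\end{lemma}

\begin{proof}
Given $\ang{Z_k}_{k<\omega}$, let $s_k$ be the shortest initial segment of
$a$ which no member of $Z_k$ extends. Strings are coded by integers, so
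there is $c:\omega\to\str$ in $M$ with $c(k)=s_k$ for infinitely many $k$.
Let $T_k$ consist of the initial segments of $c(k)$. Whenever $c(k)=s_k$,
the tree $T_k$ isolates $a$ from $Z_k$, with $m=|s_k|$.
\end{proof}

The next fact is classical. We prove it by the argument of~\cite{kl}
described in the introduction.

\begin{lemma}\label{coh}
If $a$ is a Cohen real over $M$, then $M[a]$ contains no eventually
different real over $M$.
\end{lemma}

\begin{proof}
Let $f\in M[a]\cap\bn$. It has a name which is hereditarily countable in
$M$. Working in $M$, take a countable transitive model $\mathfrak N$ of a
large fragment of $\ZFC$ containing this name, and a real $c\in\bn$ which
is Cohen generic over $\mathfrak N$. Since $\mathfrak N[c]\in M$, the real
$a$ is generic over $\mathfrak N[c]$. By the product theorem, $c$ is
generic over $\mathfrak N[a]$. As $f\in\mathfrak N[a]$, the reals $c$ and
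$f$ agree infinitely often.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{t1}, case (I))]
Hyperfiniteness follows from Lemmas~\ref{ed} and~\ref{coh} and
Corollary~\ref{crit}.

For the last claim of the theorem, identify $\Gen(\PP)$ with the comeager
set of Cohen reals in $2^\omega$. The classes of $\equiv$ are countably
infinite and closed under finite changes. A Borel function constant on
these classes is constant on a comeager set, so $\equiv$ is not smooth. The
injections $a\mapsto 0^\frown a$ and $a\mapsto1^\frown a$ preserve each
class and have disjoint ranges, so $\equiv$ has no invariant Borel
probability measure. By~\cite[Section 9]{djk}, a non-smooth hyperfinite
relation with infinite classes and no such measure is Borel isomorphic to
tail equivalence, the relation
$\exists m,n\,\forall k\ a(m+k)=b(n+k)$ on $2^\omega$.
\end{proof}

\begin{corollary}
If $\omega_1^L$ is countable, then the relation $L[a]=L[b]$ is hyperfinite
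on the set of Cohen reals over $L$.
\end{corollary}

\begin{proof}
The proof above uses only a finite fragment of $\ZFC$ in $M$. In $L$ there
is a transitive model $M$ of this fragment which has size $\omega_1^L$ and
contains all constructible reals. This model is countable. It has the same
dense subsets of Cohen forcing as $L$, and the same hereditarily countable
names. So it has the same Cohen reals and the same equivalence of generics.
\end{proof}

\section{Extensions with no eventually different reals}\label{s5}

Now $\PP\in M$ is arbitrary and $X$ is the set of generics in
Theorem~\ref{t2}. It is Borel, since its definition quantifies only over
names and reals in $M$, and it is closed under $\equiv$. The filters need
not be determined by reals. However, reals suffice to distinguish the
points of one component of a graph.

\begin{lemma}\label{code}
For every internal graph $H$ on $X$ there is an internal map
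$y\mapsto\hat y$ from $X$ to $\bn$ which is injective on each component of
$H$.
\end{lemma}

\begin{proof}
Fix in $M$ a well-ordering of $\PP$ and an injective enumeration
$\ang{r_\xi:\xi<\mathfrak c^M}$ of $M\cap\bn$.

No generic filter properly contains another. So for $y\in X$ and
$k<\omega$ there is a condition in $y$ which belongs to none of the
finitely many $z$ with $0<d(y,z)\le k$. Let $p_k(y)$ be the least one. Then
\begin{equation}\label{e2}
0<d(y,z)\le k\quad\Longrightarrow\quad p_k(y)\ne p_k(z).
\end{equation}

Let $K$ be the component of $y$. It is a union of countably many finite
balls in $M[y]$, so the set
\[
Q_K=\{p_k(z):z\in K,\ k<\omega\}
\]
is countable in $M[y]$. On the other hand $\mathfrak c^M$ is uncountable in
$M[y]$, since otherwise diagonalization would give an eventually different
real. Hence the order type of $Q_K$ is less than $\mathfrak c^M$. Let
$\xi_k(y)$ be the position of $p_k(y)$ in $Q_K$, and let $\hat y$ be the
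standard real code of the sequence $\ang{r_{\xi_k(y)}}_{k<\omega}$.

By \eqref{e2}, the map $y\mapsto\hat y$ is injective on $K$. Its definition
can be carried out in $M[x]$ for all $y\in[x]$ at once. It is Borel because
the conditions $p_k(y)$ and the sets $Q_K$ depend on $y$ in a Borel way,
and the subsets of a fixed countable well-ordering that have a given order
type form a Borel set.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{t2})]
Let $H$ be an internal graph on $X$, and take the map given by
Lemma~\ref{code}. Each $\hat y$ is isolable in $M[y]$ by Lemma~\ref{ed}. So
$H$ is split by an internal set, by Lemma~\ref{split}, and
Lemma~\ref{towers} applies.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{t1}, case (II))]
Sacks, Silver, and Miller forcing leave the ground model reals non-meager;
see~\cite[Chapter 7]{bj}. (For the first two this follows from the Sacks
property.) Thus $X=\Gen(\PP)$ in Theorem~\ref{t2}.
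\end{proof}

\section{Laver case}\label{s6}

The two remaining forcing notions add dominating reals, so Lemma~\ref{ed}
does not apply. We isolate their generic reals by infinitely branching
trees. The definition and lemma below serve both cases and are understood
in $M$. We write $\sigma k$ for $\sigma^\frown\ang k$.

\begin{definition}
Let $\dot a$ name the generic real. A \emph{scheme} is a family
$\ang{p_\sigma,t_\sigma}_{\sigma\in\str}$ of conditions and strings such
that, for every $\sigma$:
\begin{enumerate}
\item[(i)] $p_\sigma$ forces $t_\sigma\subset\dot a$, and
$p_{\sigma k}\le p_\sigma$ for all $k$;
\item[(ii)] the strings $t_{\sigma k}$, $k<\omega$, are pairwise distinct
proper extensions of $t_\sigma$, all of the same length.
\end{enumerate}
The scheme \emph{reads} a name $\dot n$ for an integer if every $b\in\bn$
has an initial segment $\sigma$ such that $p_\sigma$ decides $\dot n$.
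\end{definition}

Given a scheme, put $e(b)=\bigcup_nt_{b\res n}$ for $b\in\bn$. Call a
non-empty tree $S$ \emph{wide} if each of its nodes has infinitely many
immediate successors. Let $T(S)$ be the tree of all initial segments of the
strings $t_\sigma$, $\sigma\in S$. It follows from (ii) that
\[
[T(S)]=\{e(b):b\in[S]\}.
\]

The following lemma is a variant of the known canonization arguments for
Laver trees; compare~\cite{ksz}.

\begin{lemma}\label{free}
Let $\dot z_i$, $i<\omega$, be names for reals, each forced to differ from
$\dot a$. Suppose that a scheme reads all values $\dot z_i(j)$ and, for
each $i$, the first place where $\dot z_i$ and $\dot a$ differ. Then there
is a wide tree $S$ with the following property. For all $b\in[S]$ and
$i<\omega$ there are $\sigma\subset b$ and a string $u\notin T(S)$ such
that $p_\sigma$ forces $u\subset\dot z_i$.
\end{lemma}

\begin{proof}
Let $g_i(b)$ be the real whose values are those forced for $\dot z_i$ by
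the conditions $p_{b\res n}$. The maps $g_i$ are continuous. We have
$g_i(b)\ne e(b)$, since the scheme reads a place of difference. It suffices
to find a wide $S$ such that
\begin{equation}\label{e3}
g_i(b)\ne e(b')\qquad\text{for all $i$ and all distinct }b,b'\in[S].
\end{equation}
Indeed, then $g_i(b)\notin[T(S)]$, and a long enough initial segment of
$g_i(b)$ serves as $u$.

Fix a non-principal ultrafilter $\mathcal U$ on $\omega$. A
\emph{$\sigma$-tree} is a tree $R$ containing $\sigma$, with all nodes
comparable with $\sigma$, such that $\{k:\rho k\in R\}\in\mathcal U$
whenever $\sigma\subseteq\rho\in R$. The intersection of two $\sigma$-trees
is a $\sigma$-tree.

Let $C\subseteq\bn$ be clopen. Call $\sigma$ \emph{settled} if some
$\sigma$-tree $R$ satisfies $[R]\subseteq C$ or $[R]\cap C=\varnothing$. If
all $\sigma k$ are settled, then $\mathcal U$-many of them are settled in
the same way, and the union of their trees settles $\sigma$. So an
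unsettled node would lie on an infinite branch of unsettled nodes. This is
impossible because $C$ is clopen. Hence every node is settled.

Apply this to the disjoint clopen sets
$\{b:t_{\rho k}\subset g_i(b)\}$, $k<\omega$. Since any two $\sigma$-trees
have a common branch, we obtain:
\begin{enumerate}
\item[$(*)$] Given $\sigma$, $\rho$ and $i$, for all but at most one $k$
there is a $\sigma$-tree $R$ such that $t_{\rho k}\not\subset g_i(b)$ for
all $b\in[R]$.
\end{enumerate}

We choose the nodes $\sigma_0,\sigma_1,\dots$ of $S$ one at a time. Each
chosen node $\sigma$ carries a $\sigma$-tree $R(\sigma)$, which may shrink
at later steps. Begin with $\sigma_0=\varnothing$ and $R(\sigma_0)=\str$.
At step $n\ge1$ take a node $\rho$ among $\sigma_0,\dots,\sigma_{n-1}$, so
that each node is taken infinitely often in the course of the construction.
Choose $k$ such that $\rho k$ is a new node, $\rho k\in R(\rho)$, and $k$
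is not exceptional in $(*)$ for any of the triples $\sigma_j,\rho,i$ with
$j<n$ and $i\le n$. Put $\sigma_n=\rho k$, and let $R(\sigma_n)$ consist of
the nodes of $R(\rho)$ comparable with $\sigma_n$. Then use $(*)$ to shrink
the trees $R(\sigma_j)$, $j<n$, so that
\begin{equation}\label{e4}
t_{\sigma_n}\not\subset g_i(b)\qquad
\text{for all }j<n,\ i\le n,\ b\in[R(\sigma_j)].
\end{equation}

The tree $S=\{\sigma_n:n<\omega\}$ is wide. To check \eqref{e3}, choose
$n\ge i$ with $\sigma_n\subset b'$ and $\sigma_n\not\subset b$. Let
$\sigma_j$ be the longest initial segment of $b$ among
$\sigma_0,\dots,\sigma_n$; then $j<n$. All longer initial segments of $b$
are chosen after step $n$. Each is chosen from the current tree of its
predecessor and inherits a subtree of that tree. So $b$ is a branch of
$R(\sigma_j)$ as it stands at the end of step $n$. By \eqref{e4}, $g_i(b)$
does not extend $t_{\sigma_n}$, while $e(b')$ does.
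\end{proof}

Laver conditions are trees $p$ with a stem, such that every node extending
the stem has infinitely many immediate successors. They are ordered by
inclusion. For $t\in p$, let $p^{(t)}$ consist of the nodes of $p$
comparable with $t$. We use the continuous reading of names, a standard
consequence of Laver's fusion argument~\cite{lav}: given $p$ and countably
many names for integers, there is $q\le p$ such that, for each of these
names, every branch of $q$ has an initial segment $t$ with $q^{(t)}$
deciding the name.

\begin{proof}[Proof (Theorem~\ref{t1}, case (III))]
Let $x$ be generic, $a=\dot a[x]$, and let
$\ang{Z_k}_{k<\omega}\in M[x]$ be a sequence of finite sets of reals other
than $a$. Choose in $M$ a sequence of names $\dot z_i$ whose values cover
$\bigcup_kZ_k$. We may assume that each $\dot z_i$ is forced to be a real
different from $\dot a$.

We claim that densely many conditions $T$ force
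$\forall i\ \dot z_i\notin[T]$. Work in $M$. Below a given condition, take
$q$ which reads the names listed in Lemma~\ref{free}. Let $t_\varnothing$
be its stem, let the $t_{\sigma k}$ enumerate the immediate successors of
$t_\sigma$ in $q$, and put $p_\sigma=q^{(t_\sigma)}$. Apply
Lemma~\ref{free} to this scheme. The tree $T=T(S)$ is a Laver condition
below $q$. Suppose that some $r\le T$ forces $\dot z_i\in[T]$. Take a
branch $e(b)$ of $r$, where $b\in[S]$. There is $\sigma\subset b$ such that
$p_\sigma$ forces $\dot z_i\notin[T]$. But $r^{(t_\sigma)}$ extends both
$r$ and $p_\sigma$, a contradiction. This proves the claim.

Consequently some $T\in x$ satisfies $a\in[T]$ and
$Z_k\cap[T]=\varnothing$ for all $k$. This one tree isolates $a$ from every
$Z_k$. So $a$ is isolable, and Corollary~\ref{crit} applies.
\end{proof}

\section{Dominating case}\label{s7}

In this section a \emph{stem} is a non-decreasing string in $\str$. The
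dominating forcing $\DD$ consists of the pairs $\ang{s,f}$, where $s$ is a
stem and $f\in\bn$. We have $\ang{t,g}\le\ang{s,f}$ iff $s\subseteq t$,
$g\ge f$ pointwise, and $t(i)\ge f(i)$ for $|s|\le i<|t|$.\footnote{This
form of Hechler forcing is equivalent to the one with arbitrary strings as
stems~\cite{pal}. Forcing notions with isomorphic Boolean completions in
$M$ have Borel isomorphic equivalences of generics.}
The generic real $\dot a$ is the union of the stems in the generic filter.
The next two lemmas are understood in $M$.

We need the rank of Baumgartner and Dordal~\cite{bd}. Let $D\subseteq\DD$
be open and dense. A stem $t$ has $D$-rank $0$ if $\ang{t,g}\in D$ for some
$g$. It has $D$-rank at most $\alpha$, where $\alpha>0$, if it has rank $0$
or there is $\ell>|t|$ such that the stems $u\supset t$ of length $\ell$
and of rank less than $\alpha$ have arbitrarily large values $u(|t|)$.

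\begin{lemma}[\cite{bd}]\label{rank}
Every stem has a $D$-rank.
\end{lemma}

\begin{proof}
If $t$ has no rank, then for each $\ell>|t|$ the values $u(|t|)$ of the
ranked stems $u\supset t$ of length $\ell$ are bounded. Suppose that $s$
has no rank. For $\ell>|s|$, let $Q_\ell$ be the set of ranked stems
$u\supset s$ of length $\ell$ such that no $u\res i$ with $|s|\le i<\ell$
is ranked. Applying the bound at each coordinate in turn, we see that
$Q_\ell$ is finite. Choose $f$ with $f(\ell-1)>u(\ell-1)$ for all
$\ell>|s|$ and $u\in Q_\ell$. Take $\ang{t,g}\in D$ below $\ang{s,f}$. The
shortest ranked initial segment of $t$ extending $s$ lies in some $Q_\ell$.
This contradicts $t(\ell-1)\ge f(\ell-1)$.
\end{proof}

\begin{lemma}\label{dom}
Let $s$ be a stem and let $\dot Z$ be forced to be a finite subset of
$\bn\setminus\{\dot a\}$. There is a tree $T$ such that every condition
with stem $s$ has an extension forcing that $T$ isolates $\dot a$ from
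$\dot Z$.
\end{lemma}

\begin{proof}
Choose a name $\dot\ell$ for an integer and names $\dot z_i$ for reals
different from $\dot a$ such that
$\dot Z=\{\dot z_i:i<\dot\ell\}$ is forced. Enumerate $\dot\ell$ and the
integer names listed in Lemma~\ref{free} in one sequence. Let $D_n$ be the
open dense set of conditions which decide the $n$th name and have a stem of
length at least $n$.

We build a scheme with $p_\sigma=\ang{t_\sigma,f_\sigma}$, starting from
$p_\varnothing=\ang{s,0}$, such that for every $\sigma$
\begin{equation}\label{e5}
t_{\sigma k}(|t_\sigma|)\to\infty\quad\text{as }k\to\infty .
\end{equation}
Given $p_\sigma$, let $n$ be least with $p_\sigma\notin D_n$, and consider
the $D_n$-rank of $t_\sigma$.

If the rank is $0$, choose $g\ge f_\sigma$ with $\ang{t_\sigma,g}\in D_n$.
Let the $p_{\sigma k}$ be the extensions of $\ang{t_\sigma,g}$ obtained by
appending one value to the stem and keeping $g$, listed in increasing order
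of that value.

If the rank is positive, choose stems $t_{\sigma k}\supset t_\sigma$ of one
length and of smaller rank, with the values $t_{\sigma k}(|t_\sigma|)$
strictly increasing in $k$. Stems are non-decreasing, so we can take these
values so large that $p_{\sigma k}=\ang{t_{\sigma k},f_\sigma}$ extends
$p_\sigma$ for every $k$.

Ranks cannot decrease forever and the sets $D_n$ are open. Hence along each
branch the conditions $p_\sigma$ eventually enter every $D_n$, so the
scheme reads all our names. Let $S$ be given by Lemma~\ref{free}, and put
$T=T(S)$.

Consider any condition $\ang{s,f}$. The tree $S$ is wide, the successors of
each $t_\sigma$ are non-decreasing and have a common length, and
\eqref{e5} holds. We can therefore choose, node by node, a branch
$b\in[S]$ such that $e(b)(j)\ge f(j)$ for all $j\ge|s|$. Let $\ell$ be the
value of $\dot\ell$ decided along $b$. For a long enough
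$\sigma\subset b$, the condition $p_\sigma$ forces $\dot\ell=\ell$ and
forces $u_i\subset\dot z_i$ for all $i<\ell$, where the $u_i$ are strings
outside $T$ of length at most $|t_\sigma|$. Since $t_\sigma\in T$, the
condition $p_\sigma$ forces that $T$ isolates $\dot a$ from $\dot Z$, with
$m=|t_\sigma|$. Finally, $\ang{t_\sigma,\max(f,f_\sigma)}$ extends both
$p_\sigma$ and $\ang{s,f}$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{t1}, case (IV))]
Let $x$ be generic, $a=\dot a[x]$, and let
$\ang{Z_k}_{k<\omega}\in M[x]$ be a sequence of finite sets of reals other
than $a$. Choose in $M$ a sequence of names $\dot Z_k$ for these sets, each
forced to be a finite subset of $\bn\setminus\{\dot a\}$. In $M$, list the
stems as $s_0,s_1,\dots$, with each stem occurring infinitely often. Let
$T_k$ be given by Lemma~\ref{dom} for $s_k$ and $\dot Z_k$; we make these
choices in $M$.

For each $k_0$, every condition has stem $s_k$ for some $k\ge k_0$. It
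therefore has an extension forcing that $T_k$ isolates $\dot a$ from
$\dot Z_k$. By genericity, $T_k$ isolates $a$ from $Z_k$ for infinitely
many $k$. So $a$ is isolable in $M[x]$, and Corollary~\ref{crit} completes
the proof.
\end{proof}

\section{Problems}

Splittings need not exist for arbitrary Borel graphs, even inside a
hyperfinite relation. By the Galvin--Prikry theorem, no Borel set splits
the graph joining each infinite set $A\subseteq\omega$ to
$A\setminus\{\min A\}$. Our argument therefore does not settle the general
union problem. The same example suggests that the first problem below needs
a different method.

\begin{problem}
Is the equivalence of generics hyperfinite for Mathias forcing?
\end{problem}

\begin{problem}
Is there a forcing notion which adds no random real, but whose equivalence
of generics is not hyperfinite?
\end{problem}

\begin{problem}
How much genericity does Theorem~\ref{t1}(I) need? In particular, for which
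$n$ is Turing equivalence hyperfinite on the $n$-generic reals?
\end{problem}

\end{document}
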